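# Minimising hulls, inverse mean curvature flow and $p$-capacity under optimal growth conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fogagnolo and Mazzieri proved that strictly outward minimising hulls exist, and that their perimeter is the limit of $p$-capacities, under either a Euclidean isoperimetric inequality or $\mathrm{Ric}\ge0$ with volume growth $\asymp R^b$, $b>1$. For $\mathrm{Ric}\ge 0$ we find the necessary and sufficient condition for each conclusion, and for the existence of a proper weak inverse mean curvature flow. In particular, hulls always exist unless the manifold is exactly a cylinder outside a compact set. We deduce this from curvature-free theorems that cover both of their cases. We also prove a Green kernel estimate asked for by Benatti, Mari, Rigoli, Setti and Xu.

## 1. Introduction

Throughout, $(M,g)$ is a complete, connected, noncompact manifold without boundary, of dimension $n\ge2$. Fix $o\in M$ and write $r=d(o,\cdot)$, $B_R=B_R(o)$ and $V(R)=|B_R|$. Perimeter is denoted by $P$. Sets of finite perimeter are identified up to null sets.

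For a bounded set $\Omega$ of positive measure, put
$$m(\Omega)=\inf\{P(F):\ \Omega\subset F,\ F\text{ bounded}\}.$$
A minimiser is a *least-area envelope* of $\Omega$. A bounded set $E$ is *outward minimising* if $P(E)=m(E)$, and *strictly* so if it is its own only least-area envelope. The *hull* $\Omega^*$ is the smallest bounded strictly outward minimising set containing $\Omega$, if there is one. We represent it by its points of density one, which form an open set [FM, Proposition 2.5].

A *flow from* $\Omega$ is a weak inverse mean curvature flow $u$ in the sense of [HI], with nonempty, smooth, bounded, open initial set $\Omega$ (see §3). It is *proper* if $u\to+\infty$ at infinity. For compact $K$,
$$\mathrm{Cap}_p(K)=\inf\Big\{\int|\nabla f|^p:\ f\in \mathrm{Lip}_c(M),\ f\ge1\text{ on }K\Big\}.$$

### Previous results

Fogagnolo and Mazzieri [FM, Theorems 1.1 and 1.2] assume one of the following:

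* **(i)** $P(F)^n\ge C_{\rm iso}|F|^{n-1}$ for all bounded $F$;
* **(ii)** $\mathrm{Ric}\ge0$ and $V(R)\asymp R^b$ for large $R$, with $b>1$.

They prove that hulls exist and are the least-area envelopes of maximal volume. They also prove that $\mathrm{Cap}_p(\overline\Omega)\to P(\Omega^*)$ as $p\to1^+$ when $\partial\Omega$ is $C^{1,\alpha}$. In their §4.2 they raise the possibility of weakening the growth condition in (ii) to $\int_1^\infty t\,V(t)^{-1}dt<\infty$. Their third theorem, a sharp isoperimetric inequality, is known in all dimensions [Br] and is not considered here.

The strongest later existence results known to me are the following.

* Xu [Xu] obtains hulls and proper flows when the isoperimetric profile satisfies $\liminf_{v\to\infty}\mathrm{ip}(v)=\infty$ and $\int_0dv/\mathrm{ip}(v)<\infty$. He also has a version for finite $\liminf \mathrm{ip}$. His hypotheses force $\inf_x|B_1(x)|>0$.
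* Benatti, Mari, Rigoli, Setti and Xu [BMRSX], repairing a gap in [MRS], obtain proper flows, and hence hulls, when $\mathrm{Ric}\ge0$ and $V(t)/V(s)\ge c(t/s)^b$ for all $t\ge s$, with $b>1$. They prove $u\ge(b-1)\log r-C$ in this case, and $u\ge(n-1)\log r-C$ under (i).

Under $\mathrm{Ric}\ge0$ alone, Busemann functions need not be proper [PW], so they do not supply barriers. Zhu [Z] constructs exhaustions whose mean curvature tends to zero, with no control on its sign. Das [D] constructs mean-convex exhaustions for $3\le n\le7$, under hypotheses that include the absence of certain unbounded minimising boundaries of finite area.

### New results

Call $M$ *cylindrical at infinity* if the complement of some smooth bounded open set is isometric to $N\times[0,\infty)$, with $N$ closed and possibly disconnected. If $\mathrm{Ric}\ge0$, the limit
$$A=\lim_{R\to\infty}V(R)/R\in(0,\infty]$$
exists (see [ZZ], or §5).

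**Theorem A.** *Let $\mathrm{Ric}\ge0$.*

1. *Every bounded $\Omega$ has a least-area envelope. It has a hull if and only if $m(\Omega)<A$, and the hull is then its least-area envelope of maximal volume. All bounded sets have hulls if and only if $M$ is not cylindrical at infinity.*
2. *A proper flow from $\Omega$ exists if and only if $A=\infty$. In that case*
$$u=\log\frac{V(r)}{r}+O(1)\qquad\text{as } r\to\infty .$$
3. *If $\liminf_{R\to\infty}\frac{\log V(R)}{\log R}>1$, then $\lim_{p\to1^+}\mathrm{Cap}_p(\overline\Omega)=P(\Omega^*)$ for every bounded open $\Omega$ with Lipschitz boundary. Otherwise $\mathrm{Cap}_p(\overline\Omega)=0<m(\Omega)$ for all $p>1$.*

In particular, every $M$ with $\mathrm{Ric}\ge0$ is exhausted by outward minimising sets. The integral condition suggested in [FM] implies $V(R)\ge cR^2$ for large $R$, so it does suffice for their conclusions.

To state the curvature-free results, define
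$$I_R(v)=\inf\{P(F):F\subset B_R,\ |F|=v\},\qquad v_R(a)=\sup\{|F|:F\subset B_R,\ P(F)\le a\},$$
$$L(R,a)=\int_0^{v_R(a)}\frac{dv}{I_R(v)},\qquad J(R)=R^{n-1}\inf_{F\subset B_R,\ |F|>0}\frac{P(F)^n}{|F|^{n-1}} .$$
Here $P$ is the full perimeter in $M$. By compactness, $I_R$ is positive and lower semicontinuous on $(0,V(R)]$. Set
$$a_*=\sup\{a\ge0:\ L(R,a)=o(R)\text{ as }R\to\infty\}.$$

**Theorem B.** *Let $M$ be arbitrary and let $m(\Omega)<a_*$.*

1. *The hull $\Omega^*$ exists and is the least-area envelope of maximal volume.*
2. *If $\Omega$ is smooth and open, there is a flow from $\Omega$ such that $\{u\le t\}$ is compact for all $t<\log(a_*/m(\Omega))$, and $\{u\le0\}=\Omega^*$ up to a null set. It is proper if $a_*=\infty$.*
3. *If $J(R)\to\infty$, then $a_*=\infty$ and $u(x)\ge\log\inf_{R\ge r(x)}J(R)-C$ outside $\Omega$.*

**Theorem C.** *Suppose that $v_R(R^\varepsilon)=o(R)$ for some $\varepsilon>0$. Then $\lim_{p\to1^+}\mathrm{Cap}_p(K)=\mathrm{Cap}_1(K)$ for every compact $K$. If $K=\overline\Omega$ with $\Omega$ open and Lipschitz, the limit is $m(\Omega)$.*

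**Theorem D.** *Suppose that $J(R)\ge\kappa R^{b-1}$ for all $R\ge R_0>0$, where $\kappa>0$ and $1<b\le n$. Let $1<p\le p_0<b$. Then the minimal $p$-Green kernel with pole $o$ exists and satisfies*
$$G_p^{\,p-1}\le C(n,b,p_0)\,\kappa^{-1}\,r^{n-b}(r-R_0)^{p-n}\qquad\text{on }\{r>R_0\}.$$

These compare with the earlier results as follows.

* Condition (i) gives $J(R)\ge C_{\rm iso}R^{n-1}$, and (ii) gives $J(R)\ge cR^{b-1}$ for large $R$ (Proposition 5.3). By (2.1) below, Theorems B and C cover both cases.
* Xu's hypotheses give $L(R,a)=O(1)$, whereas we need only $o(R)$. This cannot be weakened to $O(R)$. Indeed, a flat cylinder $\mathbb R\times T^{n-1}$ has $L(R,a)=O(R)$ for every $a$, and its large subsets have no hull.
* Under (i), letting $R_0\to0$ in Theorem D gives $(1-p)\log G_p\ge(n-p)\log r-C(n,p_0,C_{\rm iso})$. This estimate is asked for in [BMRSX, §1.1] for $1<p<2$. We obtain that whole range when $n\ge3$. When $n=2$ the restriction $p\le p_0<2$ is necessary, as $\mathbb R^2$ shows.

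Section 7 gives an example covered by Theorem A but by none of [FM], [Xu], [BMRSX].

## 2. Existence of hulls

**Lemma 2.1.** *If $|F|\le\lambda P(F)^{n/(n-1)}$ for all $F\subset B_R$ with $P(F)\le a$, then $L(R,a)\le n\lambda a^{1/(n-1)}$.*

*Proof.* We have $v_R(a)\le\lambda a^{n/(n-1)}$. So for $v\le v_R(a)$,
$$I_R(v)\ge\min\{a,(v/\lambda)^{(n-1)/n}\}=(v/\lambda)^{(n-1)/n}.$$
Now integrate. ∎

By the definition of $J$, it follows that
$$v_R(a)\le R\Big(\frac{a^n}{J(R)}\Big)^{\frac1{n-1}},\qquad L(R,a)\le nR\Big(\frac a{J(R)}\Big)^{\frac1{n-1}}.\tag{2.1}$$
In particular, if $J(R)\ge\kappa R^{b-1}$ for large $R$, with $b>1$, then $a_*=\infty$ and Theorem C applies with any $\varepsilon<(b-1)/n$.

Let $E$ be bounded and of finite perimeter. The function $y(s)=|E\setminus B_s|$ is absolutely continuous. Wherever it is differentiable, multiplying $\chi_E$ by radial Lipschitz cutoffs gives the standard inequalities
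$$P(E\cap B_s)\le P(E;B_s)+|y'(s)|,\qquad P(E\setminus B_s)\le P(E;\{r>s\})+|y'(s)|.\tag{2.2}$$
The same argument gives (2.2) for every subset of $E$ of finite perimeter, with the same $s$ and the same term $|y'(s)|$.

The next lemma is the classical differential inequality argument, used in [FM] and [Xu]. The point is that it needs isoperimetry only in the smallest ball $B_R$ containing $E$.

**Lemma 2.2.** *Let $E$ be bounded, with $|E|>0$ and $P(E)\le a$, and let $R=\operatorname{ess\,sup}_E r$. Suppose that*
$$P(E;\{r>s\})\le\Lambda|y'(s)|\qquad\text{for a.e. }s>R_0.\tag{2.3}$$
*Then*
$$R-R_0\le(1+\Lambda)L(R,a).$$
*Consequently, if $a<a_*$, then $R<\bar R(R_0,\Lambda,a)$ for a number $\bar R>R_0$ independent of $E$.*

*Proof.* For a.e. $s\in(R_0,R)$ we have $0<y(s)\le v_R(a)$ and
$$I_R(y(s))\le P(E\setminus B_s)\le(1+\Lambda)|y'(s)|.$$
Divide by $I_R(y(s))$ and integrate. If $L(R,a)=o(R)$, the resulting inequality fails for all large $R$. ∎

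We also use
$$P(E\cap U)+P(E\cup U)\le P(E)+P(U).\tag{2.4}$$
It has the following consequence.

$(*)$ *A strictly outward minimising set $U\supset\Omega$ contains every least-area envelope $E$ of $\Omega$.*

Indeed, $P(E\cap U)\ge P(E)$, so $P(E\cup U)\le P(U)$, and hence $E\cup U=U$.

**Proof of Theorem B(1).** Let $\Omega\subset B_{R_0}$ and $m(\Omega)<a<a_*$. For large $S$, the minimum of $P(F)$ over $\Omega\subset F\subset B_S$ is attained and is at most $a$. Comparing a minimiser $E$ with $E\cap B_s$ and using (2.2) gives (2.3) with $\Lambda=1$. Hence
$$E\subset B_{\bar R(R_0,1,a)}.\tag{2.5}$$
The minimum is therefore independent of $S$ for large $S$, and equals $m(\Omega)$.

So least-area envelopes exist, and all of them satisfy (2.5). By compactness, one of them has maximal volume. It is strictly outward minimising by maximality, and it is the hull by $(*)$. ∎

## 3. The flow

A flow from $\Omega$ is a function $u\in\mathrm{Lip}_{\rm loc}(M)$ with $\{u<0\}=\Omega$ such that each $E_t=\{u<t\}$ minimises
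$$F\mapsto P(F)-\int_F|\nabla u|$$
under perturbations compactly supported in $M\setminus\overline\Omega$. The functional is computed on a compact set containing the perturbation. Taking $t=0$ gives
$$\int_G|\nabla u|\le P(G)\qquad\text{for }G\Subset M\setminus\overline\Omega.\tag{3.1}$$

We use the following facts from [HI, Property 1.4, Lemma 1.6, Theorems 2.1, 2.2 and 3.1]; see also [Xu, §§2–3].

* **(F1)** If the manifold is exactly conical outside a compact set, a proper flow from $\Omega$ exists. Outside $\Omega$, its gradient near a point is bounded in terms of the metric and $\partial\Omega$ near that point.
* **(F2)** If $t\ge0$ and $\{u\le t\}$ is compact, then this set is the hull of $E_t$ up to a null set. By the density estimates, it has positive measure in every neighbourhood of each of its points. If also $t>0$, then $E_t$ is outward minimising and $P(E_t)=e^tm(\Omega)$.
* **(F3)** Two flows from $\Omega$ have the same set $E_t$, $t\ge 0$, whenever both sets are bounded. A locally uniform limit of locally equi-Lipschitz weak solutions is a weak solution.

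Write $m=m(\Omega)$ and let $\overline\Omega\subset B_{R_0}$. The Gronwall argument and the conical modification below follow Xu [Xu].

**Lemma 3.1.** *Let $t>0$ and $0\le t_0\le t$. If $E_t$ is bounded and $u\ge t_0$ on $\{r>R_0\}$, then $E_t$ satisfies (2.3) with $\Lambda=e^{t-t_0}$.*

*Proof.* Fix $s>R_0$ at which $y(s)=|E_t\setminus B_s|$ is differentiable, and set $\varphi(\tau)=P(E_\tau;\{r>s\})$. For $t_0\le\tau\le t$, compare $E_\tau$ with $E_\tau\cap B_s$. By (2.2) and the coarea formula,
$$\varphi(\tau)\le|y'(s)|+\int_{E_\tau\setminus B_s}|\nabla u|=|y'(s)|+\int_{t_0}^\tau\varphi .$$
Gronwall's inequality finishes the proof. ∎

This proof uses the minimising property only in a neighbourhood of $\overline{E_t}$.

**Proof of Theorem B(2).** By part (1), $m=P(\Omega^*)>0$. Put $T_*=\log(a_*/m)$ and fix $0<T<T_*$. Choose
$$e^Tm<a<a_*,\qquad R_1=\bar R(R_0,e^T,a),\qquad R_2\ge\bar R(R_1,1,a).$$
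By (2.5), every $G\subset B_{R_1}$ with $m(G)<a$ has a hull contained in $B_{R_2}$.

Take a smooth bounded domain $W\supset\overline{B_{R_2+2}}$. Give it a complete metric $g'\ge g$ that equals $g$ on $B_{R_2+2}$ and is conical outside a compact set. To construct $g'$, interpolate in a thin collar with $d\rho^2+\rho^2g_{\partial W}$, where $\rho=1/d(\cdot,\partial W)$.

Let $u'$ be the proper flow from $\Omega$ in $(W,g')$, with sublevel sets $E_t$. Perimeters for $g'$ are at least those for $g$, with equality for subsets of $B_{R_2+1}$. Hence $m(\Omega)$ is the same for both metrics.

*Claim: $\{u'\le T\}\subset\overline{B_{R_2}}$.* Let $T'\ge0$ be the minimum of $u'$ on $W\setminus B_{R_2+1}$, and let $t=\min\{T,T'\}$. Then $E_t\subset B_{R_2+1}$ and $m(E_t)\le e^tm<a$. If $t>0$, then (F2) and Lemmas 3.1 and 2.2 give $E_t\subset B_{R_1}$. If $t=0$, this inclusion is trivial.

Thus the $g$-hull $U$ of $E_t$ lies in $B_{R_2}$, and so it is also strictly outward minimising for $g'$. By (F2), $\{u'\le t\}\subset\overline{B_{R_2}}$. This forces $t<T'$, so $t=T$, proving the claim.

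Let $u_T=\min\{u',T\}$, extended by $T$ to all of $M$. We check that it is a flow in $(M,g)$. The set $U$ is outward minimising in $M$, and $\nabla u_T=\chi_{E_T}\nabla u'$ a.e. So (2.4) gives, for every bounded $F\subset M$,
$$P(F)-\int_F|\nabla u_T|\ \ge\ P(F\cap U)-\int_{F\cap U}|\nabla u'|.$$
If $\tau\le T$ and $F$ is a competitor for $E_\tau$ in $M$, then $F\cap U$ is a competitor in $W$. Hence $E_\tau$ is minimising in $M$. For $\tau>T$ the sublevel set of $u_T$ is $M$, which is trivially minimising.

Normalise $u_T=-d(\cdot,\partial\Omega)$ in $\Omega$. By (F3), $u_{T_1}=\min\{u_{T_2},T_1\}$ for $T_1<T_2$. Let $T\uparrow T_*$, choosing $R_2\to\infty$. By (F1) and (F3), the functions $u_T$ converge to a flow $u$ with $\min\{u,T\}=u_T$. The remaining assertions follow from the claim and (F2). ∎

**Proof of Theorem B(3).** By (2.1), $a_*=\infty$. Testing with small balls gives $J(R)\le C(n)R^{n-1}$. From the definition of $J$,
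$$J(R')\ge2^{1-n}J(R)\qquad\text{for }R/2\le R'\le R .$$

Put $R(t)=\sup_{E_t}r$. Fix $T>0$ and let
$$Q=\sup_{0<t\le T}e^{-t}J(R(t))\in(0,\infty).$$
Choose $t\in(0,T]$ with $e^{-t}J(R(t))>Q/2$, and write $R=R(t)$. If $R\le2R_0$, then $Q\le C(n)R_0^{n-1}$.

Suppose that $R>2R_0$. If $0<\tau\le t$ and $R(\tau)>R/2$, then
$$e^{-\tau}2^{1-n}J(R)\le Q<2e^{-t}J(R),$$
so $\tau>t-n\log2$. Hence $u\ge\max\{0,t-n\log2\}$ on $\{r>R/2\}$. Apply Lemmas 3.1 and 2.2 with $R/2$ in place of $R_0$, and use (2.1):
$$\frac R2\le(1+2^n)\,nR\Big(\frac{e^tm}{J(R)}\Big)^{\frac1{n-1}}.$$
This gives $Q\le C(n)m$.

In both cases the bound on $Q$ is independent of $T$. Thus $J(R(t))\le Ce^t$ for all $t>0$. Since $R(t)\ge r(x)$ whenever $t>u(x)$, the estimate follows. ∎

## 4. Convergence of capacities

**Proof of Theorem C.** Using a fixed test function shows that $\limsup_{p\to1^+}\mathrm{Cap}_p(K)\le\mathrm{Cap}_1(K)$.

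For the reverse inequality, choose $f=f_p\in\mathrm{Lip}_c(M)$ with $0\le f\le1$, $f=1$ on $K$, and $\int|\nabla f|^p\le\mathrm{Cap}_p(K)+p-1$. Take $p$ so close to $1$ that
$$\|\nabla f\|_p\le C_0:=\mathrm{Cap}_1(K)+1,\qquad 1-1/p\le\varepsilon/2 .$$
Fix $\theta\in(0,1/2)$. For $k\ge1$ put
$$R_k=2^k,\qquad t_k=\theta\Big(1+\frac1k\Big),\qquad X_k=|\{f>t_k\}\cap B_{R_k}|,\qquad\delta_k=\frac{v_{R_k}(R_k^\varepsilon)}{R_k}.$$
By hypothesis, $\delta_k\to0$. Let $\eta_k$ be a cutoff equal to $1$ on $B_{R_k}$ and to $0$ outside $B_{R_{k+1}}$, with $|\nabla\eta_k|\le1/R_k$.

We claim that there is $k_0$, independent of $p$, such that for $k\ge k_0$
$$X_{k+1}\le R_{k+1}\quad\Longrightarrow\quad X_k\le\delta_{k+1}R_{k+1}\le R_k.\tag{4.1}$$
To see this, assume that $X_{k+1}\le R_{k+1}$ and let
$$\phi=\eta_k\min\Big\{\frac{(f-t_{k+1})_+}{t_k-t_{k+1}},\,1\Big\}.$$
By Hölder's inequality,
$$\int|\nabla\phi|\le\frac{k(k+1)}\theta\,C_0X_{k+1}^{1-1/p}+\frac{X_{k+1}}{R_k}\le\frac{k(k+1)}\theta\,C_0R_{k+1}^{\varepsilon/2}+2\le R_{k+1}^\varepsilon$$
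for $k$ large, independently of $p$. By the coarea formula, some set $\{\phi>s\}$ with $0<s<1$ has perimeter at most $R_{k+1}^\varepsilon$. This set lies in $B_{R_{k+1}}$ and contains $\{f>t_k\}\cap B_{R_k}$. That proves (4.1).

Since $f$ has compact support, $X_k\le R_k$ for all sufficiently large $k$. By downward induction, the conclusion of (4.1) holds for every $k\ge k_0$.

Fix $k\ge k_0$ with $K\subset B_{R_{k-1}}$, and test $\mathrm{Cap}_1(K)$ with $\eta_{k-1}(f-t_k)_+/(1-t_k)$. This gives
$$(1-2\theta)\,\mathrm{Cap}_1(K)\le\|\nabla f\|_p\,R_k^{1-1/p}+4\delta_{k+1}.$$
Let $p\to1^+$, then $k\to\infty$, then $\theta\to0$. We obtain $\mathrm{Cap}_1(K)\le\liminf_{p\to1^+}\mathrm{Cap}_p(K)$.

Finally, let $\Omega$ be Lipschitz. The coarea formula gives $\mathrm{Cap}_1(\overline\Omega)\ge m(\Omega)$. Let $\Phi_s$ be generated by a smooth compactly supported vector field that is uniformly transversal to $\partial\Omega$ and points outwards. Then $\overline\Omega\subset\Phi_s(\Omega)$ for small $s>0$. For bounded $F\supset\Omega$, mollifying $\chi_{\Phi_s(F)}$ gives
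$$\mathrm{Cap}_1(\overline\Omega)\le P(\Phi_s(F))\to P(F)\qquad\text{as }s\to0 .$$
Hence $\mathrm{Cap}_1(\overline\Omega)=m(\Omega)$. ∎

## 5. Nonnegative Ricci curvature

In this section $\mathrm{Ric}\ge0$ and $\sigma(R)=V(R)/R$. Let $\gamma$ be a ray from $o$, with Busemann function $\beta(x)=\lim_{t\to\infty}\big(t-d(x,\gamma(t))\big)$. We use four known results.

* **(R1)** (Bishop–Gromov.) The ratio $|B_s(x)|/s^n$ is nonincreasing in $s$. In particular, $P(B_R)\le n\sigma(R)$ and $\sigma(2R)\le2^{n-1}\sigma(R)$.
* **(R2)** (Buser [Bu].) For $B=B_s(x)$, we have $\min\{|B\cap F|,|B\setminus F|\}\le C(n)\,s\,P(F;B)$.
* **(R3)** (Cheeger–Gromoll [CG].) The function $\beta$ is $1$-Lipschitz, $|\nabla\beta|=1$ a.e., and $\Delta\beta$ is a nonnegative measure. If $M$ has more than one end, then $M=\mathbb R\times N$ with $N$ compact.
* **(R4)** (Sormani [S1, Theorem 19 and Corollary 23], [S2].) If $\sigma$ is bounded and $M$ has one end, then every set $\{\beta\le t\}$ is compact, and $\operatorname{diam}\{\beta=t\}=o(t)$ as $t\to\infty$.

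### 5.1. Computation of $a_*$

**Lemma 5.1.** *For bounded $F$ and $s<t$, we have $|F\cap\{s<\beta<t\}|\le(t-s)P(F)$.*

*Proof.* Let $\psi=\min\{(\beta-s)_+,t-s\}$ and $0\le f\in C_c^\infty(M)$. The inequality $\int\langle\nabla(f\psi),\nabla\beta\rangle\le0$ gives
$$\int_{\{s<\beta<t\}}f\le(t-s)\int|\nabla f|.$$
Let $f\to\chi_F$ strictly in $BV$. ∎

It follows that $m(\Omega)\ge|\Omega|/(2R)>0$ for $\Omega\subset B_R$. Taking $F=B_S$ gives
$$\sigma(R)\le2n\,\sigma(S)\qquad\text{for }S\ge R.\tag{5.1}$$
So either $\sigma\to\infty$ or $\sigma$ is bounded.

**Lemma 5.2.** *Let $F$ be bounded, $\rho,\lambda>0$ and $0<\eta\le1/2$. Suppose that every $x\in F$ satisfies*
$$|B_\rho(x)\setminus F|\ge\eta|B_\rho(x)|\qquad\text{and}\qquad|B_\rho(x)|\ge\lambda\rho .$$
*Then $|F|\le C(n,\eta)\,\rho\,\lambda^{-1/(n-1)}P(F)^{n/(n-1)}$.*

*Proof.* This is the standard boxing argument. Let $x\in F$ be a density point. By continuity, there is $s\in(0,\rho]$ such that $B=B_s(x)$ satisfies $|B\setminus F|=\eta|B|$.

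By (R2), $\eta|B|\le Cs\,P(F;B)$. By (R1), $s\le\rho\,\big(|B|/(\lambda\rho)\big)^{1/n}$. Together these give
$$|B|\le C\rho\,\lambda^{-1/(n-1)}P(F;B)^{n/(n-1)}.$$
Choose disjoint balls of this kind whose fivefold enlargements cover almost all of $F$. Sum over them, using (R1). ∎

**Proposition 5.3.** *We have $J(R)\ge c(n)\sigma(R)$. The limit $A$ exists, and $a_*=A$.*

*Proof.* The first assertion is the well-known local isoperimetric inequality, which we derive for completeness. Let $x\in F\subset B_R$ and $\rho=4R$. Then
$$B_R(\gamma(2R))\subset B_\rho(x)\setminus F,\qquad B_R\subset B_\rho(x)\subset B_{7R}(\gamma(2R)).$$
So Lemma 5.2 applies with $\eta=7^{-n}$ and $\lambda=\sigma(R)/4$, and gives $J\ge c\sigma$.

If $\sigma\to\infty$, then $a_*=\infty=A$ by (2.1). From now on, let $\sigma$ be bounded.

*Step 1: structure in the one-ended case.* Let $\alpha(t)=\Delta\beta(\{\beta<t\})$, a nondecreasing function. For $\chi\in C_c(\mathbb R)$ put $\psi(t)=\int_t^\infty\chi$. By (R4), $\psi(\beta)$ has compact support, so
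$$\int_M\chi(\beta)=\int_M\psi(\beta)\,d(\Delta\beta)=\int_{\mathbb R}\chi\,\alpha\,dt .$$
Using also the coarea formula, we get
$$|\{s<\beta<t\}|=\int_s^t\alpha,\qquad P(\{\beta<t\})=\alpha(t)\ \text{ for a.e. }t.\tag{5.2}$$

Since $\gamma(t)\in\{\beta=t\}$, (R4) gives $r/\beta\to1$ at infinity. It also gives, uniformly,
$$d(x,z)\le|\beta(x)-\beta(z)|+o(R)\qquad\text{for }x,z\in\{\beta\le2R\}.\tag{5.3}$$
In particular, $A$ exists and equals $\lim_{t\to\infty}\alpha(t)$.

*Step 2: $a_*\ge A$.* Fix $0<a<A$ and $\varepsilon\in(0,1)$. Let $x\in F\subset B_R$ with $P(F)\le a$. Put $\rho=\varepsilon R$ and
$$S=\{\beta(x)+\rho/4<\beta<\beta(x)+\rho/2\}.$$

Suppose first that $M$ has one end. For large $R$, uniformly in $x$ and $F$, we have:

* $S\subset B_\rho(x)$, by (5.3);
* $|S|\ge(A-o(1))\rho/4$, by (5.2) and because $\beta$ is bounded below;
* $|S\cap F|\le a\rho/4$, by Lemma 5.1.

Also $B_\rho(x)\subset\{|\beta-\beta(x)|<\rho\}$. Hence, for large $R$,
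$$|B_\rho(x)\setminus F|\ge(A-a)\rho/8,\qquad|B_\rho(x)|\le2A\rho.\tag{5.4}$$

If $M=\mathbb R\times N$, then $A=2|N|$, $|S|=A\rho/8$, and $S\subset B_\rho(x)$ for large $R$. Almost every line $\mathbb R\times\{z\}$ that meets $F$ in positive length crosses its boundary at least twice. So $|S\cap F|\le a\rho/8$, and (5.4) holds again.

By (5.4) and Lemmas 5.2 and 2.1, $L(R,a)\le C(n,a,A)\,\varepsilon R$ for large $R$. Since $\varepsilon$ is arbitrary, $a_*\ge A$.

*Step 3: $a_*\le A$.* Since $P(B_s)\le V'(s)$ a.e.,
$$\liminf_{R\to\infty}P(B_R)\le A.\tag{5.5}$$
If $P(B_R)\le a$, then $v_R(a)=V(R)$. The bound $I_R(V(s))\le V'(s)$ then gives $L(R,a)\ge R$. For $a>A$, this happens for arbitrarily large $R$. ∎

### 5.2. Proof of Theorem A(1)

If $m(\Omega)<A$, apply Theorem B(1) and Proposition 5.3.

Suppose next that $m(\Omega)\ge A$ for some bounded $\Omega$, so that $A<\infty$. We show that $M$ is cylindrical at infinity. This is clear if $M=\mathbb R\times N$. Otherwise $M$ has one end, and (5.2) gives
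$$A\le m(\Omega)\le\alpha(t)\le A\qquad\text{for a.e. large }t .$$
Thus $\Delta\beta=0$ on some set $\{\beta>t_0\}$. There $\beta$ is smooth and $|\nabla\beta|=1$, so Bochner's formula gives $\nabla^2\beta=0$. For $t_1>t_0$, the gradient flow of $\beta$ is then an isometry from $\{\beta=t_1\}\times[0,\infty)$ onto $\{\beta\ge t_1\}$. The complement of the latter set is bounded, as required.

Finally, suppose that $M\setminus D=N\times[0,\infty)$ with $D$ bounded. Then $A=|N|$. For $t>0$ put $D_t=D\cup(N\times[0,t))$. Almost every ray $\{z\}\times[0,\infty)$ crosses the boundary of any bounded $F\supset D_t$, so
$$m(D_t)=P(D_t)=A.$$
In particular, there are bounded sets $\Omega$ with $m(\Omega)\ge A$. For any such $\Omega$, every $D_t\supset\Omega$ is a least-area envelope. By $(*)$, $\Omega$ has no hull.

These three statements prove all the assertions. ∎

### 5.3. Proof of Theorem A(2)

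If $\{u\le t\}$ is compact and $t>0$, then (F2) and (5.5) give $e^tm\le A$. So a proper flow forces $A=\infty$. This also shows that the time in Theorem B(2) is optimal.

Now let $A=\infty$. Theorem B, Proposition 5.3 and (5.1) give a proper flow with
$$u\ge\log\sigma(R)-C\qquad\text{on }\{r\ge R\},\quad R\ge R_0.\tag{5.6}$$
It remains to prove the upper bound. Let $R=r(x)\ge2R_0$; the constants below do not depend on $x$. Define $t_1$ by $e^{t_1}m=2n\sigma(2R)$. Since $m\le P(B_{2R})\le n\sigma(2R)$, we have $t_1>0$.

*Volume of $E_{t_1}$.* The set $E_{t_1}$ is outward minimising and $P(E_{t_1})>P(B_{2R})$. So $S:=\sup_{E_{t_1}}r\ge2R$. By (5.6) and Lemma 3.1, $E_{t_1}$ satisfies (2.3) for $s>R$, with $\Lambda\le C$.

For a.e. $s\in(R,3R/2)$, apply Lemma 2.2 to $E'=E_{t_1}\setminus B_s$, with $s$ in place of $R_0$. Together with (2.1), this gives
$$S/4\le CS\big(P(E')/J(S)\big)^{1/(n-1)}.$$
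Hence $c\,\sigma(R)\le P(E')\le C|y'(s)|$, where $y(s)=|E_{t_1}\setminus B_s|$. Integrating in $s$ gives
$$|E_{t_1}\cap B_{2R}|\ge cV(R).$$

*Volume of the complement.* Let $t_1<t<u(x)$ and put $z(\rho)=|B_\rho(x)\setminus E_t|>0$. Comparing $E_t$ with $E_t\cup B_\rho(x)$ gives $P(B_\rho(x)\setminus E_t)\le2z'(\rho)$ for a.e. $\rho$. So for a.e. $\rho<R$,
$$(2z')^n\ge J(2R)(2R)^{1-n}z^{n-1}.$$
Integrating, we get $|B_{2R}\setminus E_t|\ge z(R)\ge cV(R)$.

*Conclusion.* By (R2), $P(E_t;B_{2R})\ge c\,\sigma(R)$ for $t_1<t<u(x)$. The coarea formula and (3.1) now give
$$c\,\sigma(R)\,(u(x)-t_1)\le\int_{B_{R_0}}|\nabla u|+P(B_{2R}\setminus B_{R_0})\le C\sigma(R).$$
Thus $u(x)\le t_1+C\le\log\sigma(R)+C'$. ∎

### 5.4. Proof of Theorem A(3)

In the first case $A=\infty$, and $J(R)\ge R^{b-1}$ for some $b>1$ and all large $R$. By (2.1) and Theorem C, the capacities converge to $m(\Omega)=P(\Omega^*)$.

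In the second case, for each $p>1$ there are radii $R_j\to\infty$ with $V(R_j)/R_j^p\to0$. Radial cutoffs give
$$\mathrm{Cap}_p(\overline\Omega)\le2^pV(R_j)/R_j^p\to0 .$$
On the other hand, $m(\Omega)>0$ by Lemma 5.1. ∎

## 6. The Green kernel

We combine Moser's logarithmic transformation [Mo] with a point-picking argument and De Giorgi's iteration.

**Proof of Theorem D.** Let $D\supset\overline{B_{R_0}}$ be a smooth bounded domain. Let $G$ be its Dirichlet $p$-Green kernel with pole $o$, extended by zero. It is continuous away from $o$, it is $p$-harmonic in $D\setminus\{o\}$, and
$$\int_{\{s<G<t\}}|\nabla G|^p=t-s\qquad\text{for }0<s<t.\tag{6.1}$$
The kernel $G_p$ is the increasing limit of these kernels along an exhaustion, provided the limit is finite. These facts are due to Holopainen; see [BMRSX, §2]. So it suffices to bound $f=G^{p-1}$. Below, constants depend only on $n$, $b$ and $p_0$.

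*Step 1: choice of a point.* Put $\omega(d)=d^{n-p}(R_0+d)^{b-n}$. For $\lambda\ge1$,
$$\lambda^{b-p_0}\le\omega(\lambda d)/\omega(d)\le\lambda^n.$$
Let $x$ maximise $f\,\omega(r-R_0)$ on $\{r\ge R_0\}$, and let $d=r(x)-R_0>0$. We must show that $f(x)\,\omega(d)\le C/\kappa$.

Set
$$w=\Big(2+\log\frac f{f(x)}\Big)_+,\qquad B=B_{d/2}(x),\qquad\lambda=e^{2/(b-p_0)}.$$
By maximality, $f\le2^nf(x)$ on $B$, and $w=0$ on $\{r\ge R_0+\lambda d\}$. So $w\le n+2$ on $B$, and $w$ is supported in $B_{\lambda r(x)}$.

Subsets of $B_{\lambda r(x)}$ satisfy $P(F)^n\ge I|F|^{n-1}$, where $I=\kappa(\lambda r(x))^{b-n}$. The resulting Sobolev inequality gives
$$h^p\,|\{\phi\ge h\}|^{1-p/n}\le CI^{-p/n}\int|\nabla\phi|^p\qquad\text{for }\phi\in W^{1,p}_0(B_{\lambda r(x)}),\ h>0.\tag{6.2}$$

*Step 2: an upper volume bound.* Define $\ell$ by $\ell^{p-1}=e^{-2}f(x)$. By (6.1),
$$\int|\nabla\min\{w,1\}|^p\le(p-1)^p\int_\ell^\infty s^{-p}\,ds=\frac{(p-1)^{p-1}e^2}{f(x)}.$$
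So (6.2) yields
$$|\{w\ge1\}|^{1-p/n}\le CI^{-p/n}/f(x).\tag{6.3}$$

*Step 3: a lower volume bound.* On $B\cap\{w>0\}$ the equation for $G$ reads $\operatorname{div}(f|\nabla w|^{p-2}\nabla w)=0$, and $e^{-2}\le f/f(x)\le2^n$ there. Test it with $\eta^p(w-k)_+$, where $k\ge1$ and $0\le\eta\in\mathrm{Lip}_c(B)$. Hölder's inequality gives
$$\int\eta^p|\nabla(w-k)_+|^p\le C\int(w-k)_+^p|\nabla\eta|^p.\tag{6.4}$$

For $j\ge0$ put
$$k_j=\frac32-2^{-j-1},\qquad\rho_j=\frac d4(1+2^{-j}),\qquad Z_j=\frac{|\{w>k_j\}\cap B_{\rho_j}(x)|}{Id^n}.$$
Take a cutoff $\eta$ supported in $B_{\rho_j}(x)$ and equal to $1$ on $B_{\rho_{j+1}}(x)$, with $|\nabla\eta|\le C2^j/d$. Apply (6.2) to $\eta(w-k_j)_+$ with $h=2^{-j-2}$. Using (6.4) and $w\le n+2$, we get
$$Z_{j+1}^{1-p/n}\le C4^{jp}Z_j.$$
Hence $Z_{j+1}\le C^{j+1}Z_j^{n/(n-1)}$ whenever $Z_j\le1$.

By the usual iteration lemma, there is $\delta=\delta(n,b,p_0)>0$ such that $Z_0\le\delta$ implies $Z_j\to0$. That would give $w\le3/2$ near $x$, whereas $w(x)=2$. Therefore
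$$|\{w\ge1\}|\ge\delta Id^n.$$

Combining this with (6.3) gives $f(x)\,I\,d^{n-p}\le C$. By the definition of $I$, this is the required bound $f(x)\,\omega(d)\le C/\kappa$. ∎

## 7. An example outside the earlier hypotheses

We use Berger spheres, as in Sormani's examples [S1]. Write the unit round metric on $S^3$ as $\theta_1^2+\theta_2^2+\theta_3^2$ in the standard invariant coframe. On $[s_0,\infty)\times S^3$ let
$$g=ds^2+\ell^2(\theta_1^2+\theta_2^2)+\ell^{-2}\theta_3^2,\qquad\ell=\frac{\log s}{\log s_0}.$$
The Ricci tensor is diagonal, with eigenvalues
$$\frac{\log s-2}{s^2\log^2s},\qquad4\ell^{-2}-2\ell^{-6}+O(s^{-2})\ \ \text{(twice)},\qquad2\ell^{-6}+O(s^{-2}).$$
All of them are positive if $s_0$ is large.

The boundary is a unit round sphere with second fundamental form $O(1/s_0)$. Perelman's gluing lemma [Pe] lets us cap it with a fixed strictly convex spherical cap, keeping $\mathrm{Ric}>0$ and changing the metric only near the seam.

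The resulting metric on $\mathbb R^4$ has $V(R)\asymp R\log R$, and $|B_1(x)|\to0$ at infinity because the Hopf fibres shrink. It therefore violates (i), (ii), Xu's hypotheses, and the reverse doubling condition of [BMRSX]. By Theorem A, every bounded set has a hull, and from every smooth $\Omega$ there is a proper flow with $u=\log\log r+O(1)$.
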